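\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}
\def\AN{\asdim_{AN}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\numberwithin{equation}{section}

\begin{document}

\title[Assouad-Nagata dimensions of left invariant metrics]{The Assouad-Nagata dimensions of proper left invariant metrics on countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Assouad-Nagata dimension, asymptotic dimension, amenable groups, nilpotent groups}
\subjclass[2020]{Primary 54F45; Secondary 20F69, 20F18}

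\begin{abstract}
Higes showed that a countable group whose center is not locally finite carries a proper left invariant metric of infinite Assouad-Nagata dimension. We prove this, with no condition on the center, for every countable group that fails a uniform product set inequality. This covers all groups of unbounded exponent and all groups with an infinite amenable subgroup. A generic proper metric on such a group contains a rescaled copy of every finite rational metric space. We also find all the dimensions that occur on each countable nilpotent group, which answers a question of Higes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gromov's asymptotic dimension \cite{Gromov} takes the same value on all proper left invariant metrics of a countable group $G$; see \cite{BD} for a survey. Its linearly controlled version, the asymptotic Assouad-Nagata dimension, depends on the metric. Write
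\[\Spec(G)=\{\AN(G,d)\mid d\text{ is a proper left invariant metric on }G\}.\]
The least element of this set is $\asdim G$, by a result of Brodskiy, Dydak, Levin and Mitra \cite[Proposition 6.6]{BDLM}. Answering two questions of Dranishnikov, Higes \cite{Higes} proved that $\infty\in\Spec(G)$ if the center of $G$ is not locally finite. In \cite{HigesLF} he showed that $\Spec(G)\neq\{0\}$ for infinite locally finite groups, and he built abelian groups with metrics of prescribed dimension. Sledd \cite{Sledd} realized all the possible values on a single group, a direct sum of cyclic groups of increasing orders. These results lead to two problems.

\begin{Problem}\label{P1}
Is $\infty\in\Spec(G)$ for every infinite countable group $G$?
\end{Problem}

\begin{Problem}[Higes {\cite[Problem 4.12]{HigesLF}}]\label{P2}
If $G$ is an infinite countable group with $\asdim G<\infty$, must $\Spec(G)$ contain an integer larger than $\asdim G$?
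\end{Problem}

We solve the first problem for all groups outside the following class.

\begin{Def}
A group $G$ is {\it uniformly expanding} if there are $c,\delta>0$ such that
\[|AB|\ge c\,|A|^{\delta}\,|B|\]
for all nonempty finite subsets $A,B$ of every quotient group of $G$.
\end{Def}

In the main theorem, ``generic'' has the Baire category meaning explained in Section \ref{Prelim}. In particular such metrics exist.

\begin{Thm}\label{Main}
Let $G$ be a countable group that is not uniformly expanding, and let $f:\NN\to\NN$ be any function. A generic integer valued proper left invariant metric $d$ on $G$ has the following properties.
\begin{enumerate}
\item $\AN(G,d)=\infty$. Moreover, for every $n$, each $n$-dimensional control function $D$ of $(G,d)$ satisfies $D(s)>f(s)$ for infinitely many $s\in\NN$.
\item Every finite metric space with rational distances embeds isometrically in $(G,d)$ after rescaling.
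\item Some asymptotic cone of $(G,d)$ contains an isometric copy of every separable metric space.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Classes}
Theorem \ref{Main} applies to an infinite countable group $G$ in each of these cases:
\begin{enumerate}
\item $G$ has unbounded exponent, for instance it has an element of infinite order;
\item $G$ has an infinite amenable subgroup;
\item $G$ is residually finite or linear;
\item $G$ is a free Burnside group of sufficiently large odd exponent.
\end{enumerate}
\end{Cor}

The first case contains the theorem of \cite{Higes}. We do not settle Problem \ref{P1} completely. What remains are the infinite uniformly expanding groups. Such a group has bounded exponent and is not locally finite, and the amenable subgroups of all its quotients have uniformly bounded order.

For groups with a large center we obtain every possible dimension.

\begin{Thm}\label{Range}
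Suppose a countable group $G$ has a central subgroup $Z$ of unbounded exponent with $\asdim(G/Z)<\infty$. Then $\Spec(G)=\{N\mid \asdim G\le N\le\infty\}$.
\end{Thm}

\begin{Thm}\label{Nilpotent}
Let $G$ be an infinite countable nilpotent group.
\begin{enumerate}
\item If $G$ has unbounded exponent, then $\Spec(G)=\{N\mid \asdim G\le N\le\infty\}$.
\item If $G$ has bounded exponent, then $\Spec(G)=\{0,\infty\}$.
\end{enumerate}
\end{Thm}

Thus $\Spec(\ZZ)=\{1,2,\dots,\infty\}$, while $\bigoplus_{\NN}\ZZ/2$ gives a negative answer to Problem \ref{P2}.

As in \cite{Higes}, the proof of Theorem \ref{Main} inserts finite configurations by lowering weights outside a large ball. There, commutativity is used to rule out shortcuts. Here we place the configuration at random, and show that a given shortcut is unlikely by translating a part of the configuration. Random placements were used by Babai and S\'os \cite{BS} to find induced subgraphs of Cayley graphs. Universality of generic invariant metrics was studied by Cameron and Vershik \cite{CV} and Doucha \cite{Doucha} for abelian groups, and by Jarnevic, Osin and Oyakawa \cite{JOO} for groups without mixed identities. The universal metrics in those papers are not proper.

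Sections \ref{Lower} and \ref{Upper} contain the lower and upper bounds. They are combined in Section \ref{Results}.

\section{Preliminaries}\label{Prelim}

An {\it $s$-chain} in a metric space is a finite sequence of points in which consecutive points are at distance at most $s$.

\begin{Def}
A function $D:\RR_+\to\RR_+$ is an {\it $n$-dimensional control function} of a metric space $X$ if, for each $s>0$, one can color $X$ with $n+1$ colors so that the ends of every monochromatic $s$-chain are at distance at most $D(s)$. We write $\asdim X\le n$ if such a function exists, and $\AN X\le n$ if it can be taken of the form $D(s)=Cs+C$.
\end{Def}

Clearly $\asdim X\le\AN X$. For groups it is convenient to use sets in place of distances. A {\it scale} in a group $H$ is a finite symmetric subset $E$ containing $1$. We say that $x$ and $y$ {\it differ by} $T$ if $x^{-1}y\in T$. An {\it $E$-chain} is a finite sequence whose consecutive terms differ by $E$. A coloring of $Y\subset H$ is an {\it $(E,T)$-coloring} if the ends of every monochromatic $E$-chain in $Y$ differ by $T$. The classes of points joined by such chains are the {\it $E$-components} of the coloring. For countable $H$, we have $\asdim H\le n$ exactly when for each scale $E$ there is a scale $T$ such that $H$ has an $(E,T)$-coloring with $n+1$ colors.

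We use the following standard facts \cite{BD,DS}. The asymptotic dimension of a countable group is the supremum of those of its finitely generated subgroups. It is subadditive for direct products. For a finitely generated nilpotent group it equals the Hirsch length.

Left invariant metrics $d$ on $G$ correspond to norms $\nu(g)=d(1,g)$, and {\it proper} means that all balls are finite. On the set of integer valued proper norms, take the topology with basis
\[\OO(\nu,R)=\{\mu\mid \min(\mu,R+1)=\min(\nu,R+1)\},\qquad R\in\NN.\]
So two norms are close if they have the same balls up to a large radius. A property is {\it generic} if it holds on a countable intersection of dense open sets.

\begin{Lem}
For a countable group $G$, such an intersection is dense.
\end{Lem}
\begin{proof}
Enumerate $G=\{g_1,g_2,\dots\}$ and let $\OO_1,\OO_2,\dots$ be dense open sets. Inside any nonempty open set, choose a decreasing sequence $\OO(\nu_i,R_i)\subset\OO_i$ with $R_i\ge\max(i,\nu_i(g_i))$. For each $g$ the sequence $\nu_i(g)$ is eventually constant. The limit is a norm with the same balls as $\nu_i$ up to radius $R_i$. Hence it is proper and lies in every $\OO_i$.
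\end{proof}

The next lemma is the usual Birkhoff--Kakutani construction.

\begin{Lem}\label{Chain}
Let $B_0,B_1,\dots$ be scales with union $G$ such that $B_i^3\subset B_{i+1}$. There is a proper norm $\nu$ on $G$ with
\[\{g\mid \nu(g)<2^i\}\subset B_i\subset\{g\mid\nu(g)\le 2^i\}\quad\text{for all }i.\]
\end{Lem}
\begin{proof}
Give $g\ne1$ the weight $2^i$, where $i$ is least with $g\in B_i$. Let $\nu(g)$ be the least total weight of a factorization of $g$. The second inclusion is clear, and so is the first for $i=0$. A nonempty product of weight less than $2^{i+1}$ splits into an initial part of weight less than $2^i$, a single factor of weight at most $2^i$, and a final part of weight less than $2^i$. By induction it lies in $B_i^3\subset B_{i+1}$.
\end{proof}

\section{Lower bounds for Assouad-Nagata dimension}\label{Lower}

The key step is that any finite metric space can be inserted into the group without changing a given ball.

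\begin{Prop}\label{Insert}
Suppose the countable group $G$ is not uniformly expanding. Let $\nu$ be an integer valued proper norm on $G$ and let $R\in\NN$. Let $(X,\rho)$ be a finite metric space whose nonzero distances are integers greater than $R$. Then $X$ embeds isometrically in $(G,\mu)$ for some $\mu\in\OO(\nu,R)$.
\end{Prop}
\begin{proof}
We may assume $k=|X|\ge2$. Consider the finite alphabet with two kinds of letters:
\begin{itemize}
\item the elements $g\in G$ with $0<\nu(g)\le\diam X$, of cost $\nu(g)$;
\item the pairs $(a,b)$ of distinct points of $X$, of cost $\rho(a,b)$.
\end{itemize}
Let $Q$ be a quotient of $G$. For a word $w$ and a map $v:X\to Q$, define $w(v)\in Q$ by replacing each letter $g$ by its image and each letter $(a,b)$ by $v(a)^{-1}v(b)$. A {\it shortcut} is a triple $(x,y,w)$, where $x,y\in X$ and $w$ is a possibly empty word of total cost less than $\rho(x,y)$. We say that $v$ {\it admits} this shortcut if
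\[w(v)=v(x)^{-1}v(y).\]
All costs are at least $1$, so the number $M$ of shortcuts is finite. It does not depend on $Q$.

We first find a map that admits no shortcut. Apply the hypothesis with $\delta=1/k$ and $c=M^{-1/k}$. It gives a quotient $Q$ and nonempty finite sets $A,B\subset Q$ with
\begin{equation}\label{AB}
\left(\frac{|AB|}{|B|}\right)^k<\frac{|A|}{M}.
\end{equation}
Fix a shortcut $(x,y,w)$, and let $\Omega$ be the set of maps $X\to B$ that admit it. The pairs occurring in $w$ are the edges of a graph on $X$. Let $Y$ be the component of $x$ in this graph. A simple path from $x$ to $y$ would have cost at least $\rho(x,y)$, so $y\notin Y$.

For $t\in A$ and $v\in\Omega$, let $v'$ be equal to $tv$ on $Y$ and to $v$ outside $Y$. Each pair in $w$ has both entries in $Y$ or both outside $Y$. Therefore
\[w(v')=w(v)=v(x)^{-1}v(y)=v'(x)^{-1}\,t\,v'(y).\]
Thus $v'$ determines $t$, and then also $v$. We have obtained an injection of $A\times\Omega$ into $(AB)^Y\times B^{X\setminus Y}$. Since $|B|\le|AB|$, inequality \eqref{AB} gives
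\[|\Omega|\le\frac{|AB|^k}{|A|}<\frac{|B|^k}{M}.\]
Summing over the $M$ shortcuts, we see that some map $X\to B$ admits none of them. Let $u:X\to G$ be a lift of this map. Then $u$ admits no shortcut either.

Define $\mu(g)$ as the least cost of writing $g$ as a product of elements $h\ne1$ of $G$, at cost $\nu(h)$, and elements $u(a)^{-1}u(b)$ with $a\neq b$, at cost $\rho(a,b)$. This is an integer valued norm and $\mu\le\nu$. It is proper, because there are only finitely many factorizations of bounded cost. A factorization of cost at most $R$ has no factor of the second kind, so $\mu(g)=\nu(g)$ whenever $\mu(g)\le R$. Hence $\mu\in\OO(\nu,R)$.

Finally, $\mu(u(x)^{-1}u(y))\le\rho(x,y)$ by definition. A cheaper factorization would use only letters of our alphabet, and would give a shortcut admitted by $u$. So $u$ is an isometric embedding.
\end{proof}

\begin{Cor}\label{Generic}
Let $G$ be as above. Let $X_1,X_2,\dots$ be finite metric spaces with integer distances, whose least nonzero distances tend to infinity. For a generic norm, infinitely many of the $X_j$ embed isometrically in $G$.
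\end{Cor}
\begin{proof}
For each $i$, consider the set of norms for which some $X_j$ with $j\ge i$ embeds. It is open, and it is dense by Proposition \ref{Insert}.
\end{proof}

For nilpotent groups of bounded exponent we need a bound that holds for all metrics. It comes from Dold's form of the Borsuk--Ulam theorem \cite[Theorem 6.2.6]{Matousek}: there is no $\ZZ/p$-equivariant map from a $(k-1)$-connected complex to a sphere $S^{k-1}$ with a free orthogonal action. Give $(\ZZ/p)^L$ the Hamming metric, and put $\mathbf 1=(1,\dots,1)$.

\begin{Lem}\label{BU}
Let $p$ be prime, $L\ge1$, $n\ge0$ and $k=(2n+1)(p-1)$. For every coloring of $(\ZZ/p)^L$ with $n+1$ colors, there is a monochromatic $k$-chain from some point $x$ to a point within distance $k$ of $x+\mathbf 1$.
\end{Lem}
\begin{proof}
View $(\ZZ/p)^L$ as the vertex set of the product of $L$ simplices of dimension $p-1$. The $k$-skeleton $P$ of this polytope is $(k-1)$-connected. Translation by $\mathbf 1$ extends to an automorphism $\tau$ of $P$ of order $p$. Two vertices of the same face of $P$ are at Hamming distance at most $k$.

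Let $K$ be the following simplicial complex. Its vertices are the classes of points joined by monochromatic $k$-chains, and its simplices are the sets of classes with pairwise different colors. It has dimension at most $n$, so we may regard it as embedded in $\RR^{2n+1}$. Send the barycenter of each face of $P$ to the class of one of the vertices of that face. Vertices of one face with the same color lie in the same class. So this defines a simplicial map $\varphi$ from the barycentric subdivision of $P$ to $K$.

Suppose $\varphi(w)\ne\varphi(\tau w)$ for all $w\in P$. Then $w\mapsto(\varphi(w),\varphi(\tau w),\dots,\varphi(\tau^{p-1}w))$ misses the diagonal of $(\RR^{2n+1})^p$. Project to the orthogonal complement of the diagonal and normalize. The result is an equivariant map to $S^{k-1}$, on which the cyclic shift acts freely. This contradicts Dold's theorem.

Hence $\varphi(w)=\varphi(\tau w)$ for a point $w$ of some face $\sigma$. This point of $K$ lies in a simplex spanned by classes of vertices of $\sigma$, and in one spanned by classes of vertices of $\tau\sigma$. These two simplices share a vertex. So some vertex $x$ of $\sigma$ is in the same class as some vertex $y$ of $\tau\sigma$. Both $y$ and $x+\mathbf 1$ are vertices of $\tau\sigma$, which finishes the proof.
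\end{proof}

\begin{Prop}\label{Gap}
Let $G$ be a nilpotent group of finite exponent with a proper norm $\nu$. If $\AN(G,\nu)$ is finite, then it is $0$.
\end{Prop}
\begin{proof}
Let $c$ be the class and $e$ the exponent of $G$, and let $n=\AN(G,\nu)$. There is $\lambda$ such that, for each $t\ge1$, some coloring of $G$ with $n+1$ colors has the ends of all monochromatic $t$-chains within distance $\lambda t$. Fix $s\ge1$, and let $H$ be the subgroup generated by the ball $S$ of radius $s$. Every $s$-chain lies in a left coset of $H$. So it suffices to prove $\nu\le Cs$ on $H$, with $C$ independent of $s$.

Write $e=p_1\cdots p_r$ as a product of primes and put $e_j=p_1\cdots p_j$, with $e_0=1$. Refine the lower central series of $H$ by the preimages of the subgroups $(\gamma_iH/\gamma_{i+1}H)^{e_j}$. This gives a normal series with $cr$ steps. Each factor is an elementary abelian $p$-group for some $p\mid e$. It is generated by the images of elements $[s_1,\dots,s_i]^{e_j}$ with $s_1,\dots,s_i\in S$, and these have norm at most $as$, where $a=4^ce$.

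Let $H_1/H_2$ be one of these factors, and assume $\nu\le bs$ on $H_2$. Take $g\in H_1$. Write $g\equiv u_1\cdots u_L$ modulo $H_2$, with $L\ge1$, $u_i\in H_1$ and $\nu(u_i)\le as$. Define
\[\psi:(\ZZ/p)^L\to H_1,\qquad \psi(x)=u_1^{x_1}\cdots u_L^{x_L}\quad(0\le x_i<p).\]
Modulo $H_2$ this map is a homomorphism. So, with $k=(2n+1)(p-1)$, points at Hamming distance at most $k$ have images at distance at most $t=(kpa+b)s$. Pull back the coloring for this $t$ and apply Lemma \ref{BU}. We get $x$ such that $\psi(x)$ and $\psi(x+\mathbf 1)$ are within distance $(\lambda+1)t$. Since $\psi(x)^{-1}\psi(x+\mathbf 1)\equiv g$ modulo $H_2$, it follows that
\[\nu(g)\le\big((\lambda+1)(kpa+b)+b\big)s.\]
Starting from the trivial subgroup with $b=0$, we reach $H$ after $cr$ such steps. The resulting constant depends only on $n,\lambda,c$ and $e$.
\end{proof}

\section{Upper bounds for Assouad-Nagata dimension}\label{Upper}

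In this section $G$ and $Z$ are as in Theorem \ref{Range}. Fix $m\ge0$, put $\Gamma=G\times\ZZ^m$, and assume that $N=\asdim\Gamma$ is finite. We regard $G$ as a subgroup of $\Gamma$. By a {\it retraction} we mean a homomorphism
\[\phi:\Gamma\to G,\qquad \phi(g,x)=g\,z_1^{x_1}\cdots z_m^{x_m},\quad\text{with }z_1,\dots,z_m\in Z.\]
Retractions will be used to make $G$ look like $\Gamma$ over a long range of scales.

\begin{Lem}\label{Inj}
For every finite $P\subset\Gamma$, some retraction is injective on $P$.
\end{Lem}
\begin{proof}
For any $q$, we can choose $q$ distinct elements in a cyclic subgroup of $Z$. Draw $z_1,\dots,z_m$ from them uniformly and independently. Let $(g,x)\in P^{-1}P$ be nontrivial. If $x=0$, it is not in $\ker\phi$. If $x_i\ne0$, it is in $\ker\phi$ with probability at most $|x_i|/q$, because the $x_i$-th power map of a cyclic group is at most $|x_i|$-to-one. For large $q$ these probabilities have sum less than $1$.
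\end{proof}

We need colorings of $G$ with bounds that do not depend on $\phi$. We first allow too many colors, using a Hurewicz type argument (compare \cite{BDLM}).

\begin{Lem}\label{Many}
There is $\kappa\in\NN$ with the following property. For every scale $E\subset\Gamma$ there is a finite $T\subset\Gamma$ such that, for every retraction $\phi$, the group $G$ has a $(\phi(E),\phi(T))$-coloring with $\kappa$ colors.
\end{Lem}
\begin{proof}
Let $n=\asdim(G/Z)$. Let $\pi:\Gamma\to G/Z$ be the projection, whose kernel is $Z\times\ZZ^m$. Note that $\pi\circ\phi=\pi$. Choose a finite $U\subset G$ and a $(\pi(E),\pi(U))$-coloring of $G/Z$ with $n+1$ colors. For each $\pi(E)$-component $C$, choose $g_C\in G$ with $\pi(g_C)\in C$. Write each $x\in G$ with $\pi(x)\in C$ as
\[x=g_C\,u(x)\,a(x),\qquad u(x)\in U,\quad a(x)\in Z.\]
If $x,y\in G$ lie over the same $C$ and $x^{-1}y=\phi(\epsilon)$ with $\epsilon\in E$, then
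\[a(x)^{-1}a(y)=\phi\big(u(y)^{-1}u(x)\,\epsilon\big)\in\phi(V),\qquad\text{where }V=U^{-1}UE\cap\ker\pi.\]
The finite set $V$ generates an abelian group $\Theta\times\ZZ^q$, with $\Theta$ finite and $q\le N$. Choose $r$ such that $V\subset P=\Theta\times\{-r,\dots,r\}^q$. None of these choices depends on $\phi$.

Now we color $Z$. Let $\Xi\subset Z$ be a maximal set in which no two distinct points differ by $\phi(P)$. Assign to each $a\in Z$ a point $\xi(a)\in\Xi$ that differs from it by $\phi(P)$. The box $P^3$ is a union of at most $6^q$ sets $P'$ with $(P')^{-1}P'\subset P$. So every translate of $\phi(P^3)$ contains at most $6^q$ points of $\Xi$. We can therefore color $\Xi$ greedily with $6^N$ colors so that distinct points differing by $\phi(P^3)$ get different colors. Give $a$ the color of $\xi(a)$. Then $\xi$ is constant along monochromatic $\phi(P)$-chains, so this is a $(\phi(P),\phi(P^2))$-coloring of $Z$.

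Color $x\in G$ by the pair consisting of the colors of $\pi(x)$ and $a(x)$. A monochromatic $\phi(E)$-chain lies over a single component $C$, and its image under $a$ is a monochromatic $\phi(P)$-chain. Its ends therefore differ by $\phi(U^{-1}UP^2)$. Take $T=U^{-1}UP^2$ and $\kappa=(n+1)6^N$.
\end{proof}

Next we reduce the number of colors by a finite union argument, as one does for box spaces \cite{DT}.

\begin{Lem}\label{Few}
For every scale $E\subset\Gamma$ there is a finite $E^*\subset\Gamma$ such that, for every retraction $\phi$ injective on $E^*$, the group $G$ has a $(\phi(E),\phi(E^*))$-coloring with $N+1$ colors.
\end{Lem}
\begin{proof}
Put $T_0=\{1\}$. For $i=1,\dots,\kappa$, let $S_i=ET_{i-1}E$, choose a scale $D_i$ and an $(S_i,D_i)$-coloring $\chi_i$ of $\Gamma$ with $N+1$ colors, and put
\[T_i=T_{i-1}ED_iET_{i-1}.\]
The scales $S_i$ and $T_i$ increase with $i$. Let $T$ be given by Lemma \ref{Many} for the scale $S_\kappa$, and set $E^*=T^{-1}T\cup S_\kappa\cup T_\kappa$.

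Let $\phi$ be injective on $E^*$, and let $Y_1,\dots,Y_\kappa$ be the color classes of a $(\phi(S_\kappa),\phi(T))$-coloring of $G$. Choose a point $x_C$ in each $\phi(S_\kappa)$-component $C$, and write each $x\in C$ as $x_C\,\phi(\ell(x))$ with $\ell(x)\in T$. If $x,y\in Y_i$ differ by $\phi(S_i)$, they lie in the same component, so $x^{-1}y=\phi(\ell(x)^{-1}\ell(y))$. By injectivity, $\ell(x)^{-1}\ell(y)\in S_i$. Recolor each $x\in Y_i$ with $\chi_i(\ell(x))$. We get a coloring of $G$ with $N+1$ colors whose restriction to $Y_i$ is a $(\phi(S_i),\phi(D_i))$-coloring.

We show by induction that its restriction to $Y_1\cup\dots\cup Y_i$ is a $(\phi(E),\phi(T_i))$-coloring. For $i=0$ the set is empty. For $i\geq1$, take a monochromatic $\phi(E)$-chain in this union. The ends of any stretch that avoids $Y_i$ differ by $\phi(T_{i-1})$. Hence consecutive visits to $Y_i$ differ by $\phi(S_i)$, and so the first and last visits, if there are any, differ by $\phi(D_i)$. Thus the ends of the chain differ by $\phi(T_i)$. The case $i=\kappa$ proves the lemma.
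\end{proof}

\section{Main results}\label{Results}

\begin{proof}[Proof of Theorem \ref{Main}]
We apply Corollary \ref{Generic} to countably many sequences of spaces.

(1) Let $k_j=f(j)+j$, and let $X_j=\{0,\dots,k_j\}^j$ with the metric $j\|x-y\|_\infty$. By the Hex theorem \cite{Gale}, every coloring of $X_j$ with at most $j$ colors has a monochromatic $j$-chain joining two opposite faces. If $D$ is an $n$-dimensional control function of $(G,d)$, and $X_j$ embeds with $j>n$, it follows that
\[D(j)\ge jk_j\ge f(j)+j^2.\]
Generically this happens for infinitely many $j$. In particular no control function is linear.

(2) There are countably many finite spaces $(X,\rho)$ with rational distances. For each of them use the sequence $(X,jq\rho)$, where $q$ is a common denominator of the distances.

(3) Let $p_0,p_1,\dots$ be a dense sequence of distinct points of $C[0,1]$. Give $X_j=\{p_0,\dots,p_j\}$ the metric $\lceil\lambda_j\|p-p'\|\rceil$, where $\lambda_j\to\infty$ so fast that the least nonzero distance tends to infinity. Generically there are isometric embeddings $u_j:X_j\to G$ for all $j$ in an infinite set $J$. Form the asymptotic cone with base points $u_j(p_0)$ and scaling factors $\lambda_j$, along a non-principal ultrafilter on $J$. The map $p_i\mapsto(u_j(p_i))_j$ is isometric. Asymptotic cones are complete, so it extends to $C[0,1]$. By the Banach--Mazur theorem, $C[0,1]$ contains every separable metric space.
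\end{proof}

\begin{proof}[Proof of Corollary \ref{Classes}]
Suppose $G$ is uniformly expanding with constants $c,\delta$, and let $L$ be an amenable subgroup of a quotient of $G$. For each nonempty finite $A\subset L$, the F\o lner condition gives a nonempty finite $B\subset L$ with $|AB|\le2|B|$. Hence $|L|\le(2/c)^{1/\delta}$.

This rules out cases (1) and (2). For (3), an infinite residually finite group has arbitrarily large finite quotients, and a linear group either has an element of infinite order or is locally finite. For (4), Ivanov \cite{Ivanov} proved that, for large odd $e$, every countable group of exponent $e$ embeds in a quotient of any noncyclic free Burnside group of exponent $e$. Apply this to $\bigoplus_{\NN}\ZZ/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Range}]
No value below $\asdim G$ occurs, and $\infty$ occurs by Corollary \ref{Classes}. Let $\asdim G\le N<\infty$. The sequence $\asdim(G\times\ZZ^m)$ starts at $\asdim G$, grows by at most one at each step, and is unbounded. So we can fix $m$ such that $\Gamma=G\times\ZZ^m$ has asymptotic dimension $N$. If $N\ge1$, fix a scale $W\subset\Gamma$ such that $\Gamma$ has no $(W,T)$-coloring with $N$ colors for any finite $T$. If $N=0$, put $W=\{1\}$.

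Enumerate $G=\{g_1,g_2,\dots\}$. We construct scales $B_i$ as in Lemma \ref{Chain} such that:
\begin{enumerate}
\item[(a)] for every $i$, $G$ has a $(B_i,B_{i+1})$-coloring with $N+1$ colors;
\item[(b)] if $N\ge1$, then for every $k\geq 1$ there is $i$ such that $G$ has no $(B_i,B_{i+k})$-coloring with $N$ colors.
\end{enumerate}
Start with $B_0=\{1\}$. At stage $k=1,2,\dots$, suppose $B_0,\dots,B_i$ have been defined. As $\asdim G\le N$, there is a finite $T\subset G$ such that $G$ has a $(B_i,T)$-coloring with $N+1$ colors. Choose scales $E_0,\dots,E_k$ in $\Gamma$ with
\[E_0\supset W\cup B_i^3\cup T\cup\{g_k\},\qquad E_{j+1}\supset E_j^3\cup E_j^*,\]
where $E_j^*$ comes from Lemma \ref{Few}. Then use Lemma \ref{Inj} to choose a retraction $\phi$ injective on $E_kE_0$, and put
\[B_{i+1+j}=\phi(E_j),\qquad j=0,\dots,k.\]
Since $\phi$ is the identity on $G$, the resulting sequence satisfies the hypotheses of Lemma \ref{Chain}. Condition (a) holds for the index $i$ by the choice of $T$, and for $i+1,\dots,i+k$ by Lemma \ref{Few}.

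To check (b), suppose $G$ had a $(\phi(E_0),\phi(E_k))$-coloring with $N$ colors. Pull it back to $\Gamma$, and let $x_0,x_1,\dots$ be a monochromatic $E_0$-chain. If $x_0^{-1}x_l\in E_k$, then $x_0^{-1}x_{l+1}$ lies in $E_kE_0$ and its image lies in $\phi(E_k)$. By injectivity it lies in $E_k$. By induction the pullback is an $(E_0,E_k)$-coloring, contrary to the choice of $W$. So (b) holds with the index $i+1$.

Let $\nu$ be the norm from Lemma \ref{Chain}. If $2^{i-1}\le s<2^i$ with $i\ge1$, every $s$-chain is a $B_i$-chain. By (a), there is a coloring with $N+1$ colors in which the ends of monochromatic $s$-chains are within $2^{i+1}\le4s$. Hence $\AN(G,\nu)\le N$.

Suppose $\AN(G,\nu)\le N-1$. Then there is $k\ge1$ such that, for each $s\ge1$, some coloring with $N$ colors has the ends of all monochromatic $s$-chains at distance less than $2^ks$. For $s=2^i$ this is a $(B_i,B_{i+k})$-coloring, which contradicts (b). Thus $\AN(G,\nu)=N$.
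\end{proof}

\begin{proof}[Proof of Theorem \ref{Nilpotent}]
(1) We may assume $\asdim G<\infty$. Let $Z$ be the center of $G$. A nilpotent group whose center has finite exponent has finite exponent itself \cite[5.2.22]{Robinson}, so $Z$ has unbounded exponent. Each finitely generated subgroup of $G/Z$ is the image of a finitely generated subgroup of $G$, and so has Hirsch length at most $\asdim G$. Hence $\asdim(G/Z)<\infty$, and Theorem \ref{Range} applies.

(2) Here $G$ is locally finite. Lemma \ref{Chain}, applied to an exhaustion of $G$ by finite subgroups, gives a norm of dimension $0$. Since $G$ is infinite and amenable, Corollary \ref{Classes} gives a norm of infinite dimension. Proposition \ref{Gap} excludes all other values.
\end{proof}

\end{document}
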